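\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Minimal periods and fiberwise convexity]{Rabinowitz's minimal period conjecture for a class of fiberwise convex Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Rabinowitz's minimal period conjecture, in any number of degrees of freedom, for $C^2$-Hamiltonians $H(p,q)$ which are even in $p$, even in $q$, and convex in $p$. For every $T>0$ we find a symmetric brake orbit of minimal period $T$. The convexity in $p$ may be degenerate, and no convexity in $q$ is required. This removes the alternative period $T/3$ from a theorem of D.~Zhang, in which the whole Hessian of $H$ is assumed to be positive semidefinite. If the Ambrosetti--Rabinowitz condition is replaced by mere superquadratic growth, we obtain the same conclusion for almost every $T$. The proof rests on a description of the sublevel sets of a reduced action functional near an iterated orbit.
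\end{abstract}

\maketitle

\section{Introduction}

Let $H:\R^{2n}\to\R$, $n\geq1$, be of class $C^2$ with $H(0)=0$. We write $z=(p,q)\in\R^n\times\R^n$ and consider the Hamiltonian system
\begin{equation}\label{eq:ham}
\dot q=H_p(p,q),\qquad \dot p=-H_q(p,q).
\end{equation}
Given $T>0$, we look for a solution whose \emph{minimal} period is $T$. A model case is $H=K(p)+V(q)$, with $K$ even and convex and $V$ even. For $K=\frac12|p|^2$ this gives Newton's equation
\begin{equation}\label{eq:newton}
\ddot q+\nabla V(q)=0.
\end{equation}
In general, our hypotheses are the following.
\begin{itemize}
\item[(S)] $H(-p,q)=H(p,q)=H(p,-q)$ for all $p,q$.
\item[(C)] The matrix $H_{pp}(p,q)$ is positive semidefinite for all $p,q$.
\item[(R)] $H(z)=o(|z|^2)$ as $z\to0$, and there exist $\mu>2$ and $r>0$ such that
$$0<\mu H(z)\leq z\cdot\nabla H(z),\qquad \forall\,|z|\geq r.$$
\end{itemize}

In 1978 Rabinowitz \cite{Rab} proved that a non-negative $C^1$-Hamiltonian satisfying (R) has a non-constant $T$-periodic solution for every $T>0$, and obtained the analogous result for \eqref{eq:newton}. He conjectured that $T$ can be realized as the minimal period. The difficulty is that a critical point of the action may be an iterate of a shorter orbit.

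Ekeland and Hofer \cite{EH} proved the conjecture for strictly convex Hamiltonians. Much of the later work relies on iteration inequalities for Morse and Maslov-type indices; see \cite{DL}. For \eqref{eq:newton} with an even potential, Long \cite{Long} found a solution of minimal period $T$ or $T/3$; see also \cite{FKW}. The minimal period problem for \eqref{eq:newton} under Long's hypotheses is treated in the recent preprint of Duan and Wu \cite{DW}. We claim no novelty for that case. We do not use \cite{DW} and have not compared its method with ours.

For first order systems, these approaches use positivity in both groups of variables. Zhang \cite{Z1} treated even Hamiltonians with $D^2H\geq0$. Brake orbits, that is, periodic solutions along which $p$ vanishes at some time, were studied by Liu \cite{Liu} and Zhang \cite{Z2}. In particular, for non-negative $H$ satisfying (S), (R) and $D^2H\geq0$, it is shown in \cite{Z2} that there is a symmetric brake orbit of minimal period $T$ or $T/3$. Zhou \cite{Zhou} considers reversible Hamiltonians which are strictly convex in one group of variables, and for $n\geq2$ uses a semipositivity condition in the other.

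\begin{dfn}
A non-constant $T$-periodic solution $z=(p,q)$ of \eqref{eq:ham} is a \emph{symmetric brake orbit} if
$$p(-t)=p(t),\qquad q(-t)=-q(t),\qquad z(t+T/2)=-z(t),\qquad\forall\,t\in\R.$$
\end{dfn}

Such an orbit has $p(\pm T/4)=0$, and $q$ moves back and forth between two opposite points. Our main result is the following.

\begin{thm}\label{thm:main1}
Let $H$ satisfy {\rm(S)}, {\rm(C)} and {\rm(R)}. Then, for every $T>0$, the system \eqref{eq:ham} has a symmetric brake orbit of minimal period $T$.
\end{thm}

There is no assumption on $H_{qq}$ or $H_{pq}$, and $H$ may change sign. The theorem does not cover the conjecture in its full generality: the proof uses both symmetries, the convexity in $p$, and the $C^2$-regularity.

The bound on the Morse index of a mountain pass point does not exclude a threefold iterate, since such an iterate can have index one. We exclude it by finding out where its two descending directions lead. At an interior braking time one can either let the orbit wait, or cut out the part which is traversed forwards and backwards. These operations deform the orbit in opposite directions, and both lower the relevant functional. We show in Lemma \ref{lem:key} that they end in components of the sublevel set which are exchanged by $q\mapsto-q$. The component of the origin is invariant under this map, so an iterate cannot provide a way out of it.

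Under (C) alone, the Legendre transform of $H$ need not be differentiable. Adding $\varepsilon|p|^2$ to $H$ does not immediately help, because the minimal period may drop as $\varepsilon\to0$. We work instead with a Moreau envelope of the Lagrangian action, which turns out to be of class $C^2$ however degenerate $H_{pp}$ is.

The argument needs much less than (R). Consider the condition
\begin{itemize}
\item[(Q)] There exist $a,b,A,B>0$ with $ab<AB$, and $C_0\geq0$, such that
\begin{align*}
H(p,q)&\leq\tfrac12\big(a|p|^2+b|q|^2\big)&&\text{near the origin},\\
H(p,q)&\geq\tfrac12\big(A|p|^2+B|q|^2\big)-C_0&&\text{on }\R^{2n}.
\end{align*}
\end{itemize}

\begin{thm}\label{thm:main2}
Let $H$ satisfy {\rm(S)}, {\rm(C)} and {\rm(Q)}, and set
$$\mathcal T:=\big(2\pi/\sqrt{AB},\ 2\pi/\sqrt{ab}\big).$$
Then \eqref{eq:ham} has a symmetric brake orbit of minimal period $T$
\begin{itemize}
\item[(i)] for almost every $T\in\mathcal T$;
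\item[(ii)] for every $T\in\mathcal T$, if $z\cdot\nabla H(z)-2H(z)\to+\infty$ as $|z|\to\infty$;
\item[(iii)] for every $T\in\mathcal T$, if $H=\frac12|p|^2+V(q)$ and $q\cdot\nabla V(q)-2V(q)\to+\infty$ as $|q|\to\infty$.
\end{itemize}
\end{thm}

For instance, let $V$ be any even $C^2$-potential such that $V(q)/|q|^2$ tends to $0$ at the origin and to $+\infty$ at infinity. By (i), almost every positive number is a minimal period of \eqref{eq:newton}.

The endpoints of $\mathcal T$ are optimal. Indeed, let $H=h(|z|^2/2)$, where $h'$ increases strictly from $a_0>0$ to $A_0<\infty$. Then (Q) holds whenever $a_0<a=b<A=B<A_0$, and all minimal periods lie in $(2\pi/A_0,2\pi/a_0)$.

\section{Mountain passes and even functionals}\label{sec:abstract}

In this section $X$ is a Hilbert space and $F:X\to\R$ is an even functional of class $C^2$. The components of a sublevel set $\{F<c\}$ are open and path connected, and the map $u\mapsto-u$ permutes them.

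Locating mountain pass points by means of these components goes back to Hofer \cite{Hofer} and Pucci and Serrin \cite{PS}, and was applied to minimal periods in \cite{EH}. Proposition \ref{prop:mp} adapts the separation argument of Ghoussoub and Preiss \cite{GP} to the following notion.

\begin{dfn}
A critical point $u$ of $F$ at level $c$ is called \emph{antipodal} if there exist a neighborhood $\mathcal U$ of $u$ and a component $\mathcal C$ of $\{F<c\}$ such that
$$u\in\overline{\mathcal C},\qquad \mathcal U\cap\{F<c\}\subset\mathcal C\cup(-\mathcal C).$$
The case $\mathcal C=-\mathcal C$ is allowed.
\end{dfn}

\begin{prop}\label{prop:mp}
Let $F$ satisfy the Palais--Smale condition. Let $\Gamma$ be the set of continuous paths joining $0$ to a point $e\in X$, and assume that
$$c:=\inf_{\gamma\in\Gamma}\max F\circ\gamma>\max\{F(0),F(e)\}.$$
Let $\gamma_j\in\Gamma$ satisfy $\max F\circ\gamma_j\to c$. Then, along a subsequence, there are points $y_j$ on $\gamma_j$ with $F(y_j)\geq c$ which converge to a critical point at level $c$ that is not antipodal.
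\end{prop}

\begin{proof}
Let $W_0$ be the component of $\{F<c\}$ containing $0$, and let $W_1$ be the union of the other components. Then $W_0=-W_0$, and $e\in W_1$ by the definition of $c$. The continuous function
$$g:=\dist(\cdot,W_0)-\dist(\cdot,W_1)$$
is negative on $W_0$ and positive on $W_1$. Hence $F\geq c$ on $\{g=0\}$.

Let $\eta_t$ be the flow of $-\nabla F/(1+\|\nabla F\|)$. It is complete, has speed at most one, and maps each of $W_0$ and $W_1$ into itself for $t\geq0$. Set
$$\varepsilon_j:=\max F\circ\gamma_j-c,\qquad t_j:=\sqrt{\varepsilon_j}+1/j.$$
The path $\eta_{t_j}\circ\gamma_j$ joins $W_0$ to $W_1$, so $g(\eta_{t_j}(y_j))=0$ for some $y_j$ on $\gamma_j$. Therefore
$$c\leq F(\eta_t(y_j))\leq c+\varepsilon_j,\qquad\forall\,t\in[0,t_j],$$
and this piece of flow line contains a point $u_j$ with
$$\frac{\|\nabla F(u_j)\|^2}{1+\|\nabla F(u_j)\|}\leq\frac{\varepsilon_j}{t_j}\to0.$$
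A subsequence of $(u_j)$ converges to a critical point $u$ at level $c$. Since $t_j\to0$, we also have $y_j\to u$ and $g(u)=0$.

Suppose that $u$ is antipodal. Then $u\in\overline{W_0}\cup\overline{W_1}$, and $g(u)=0$ forces $u\in\overline{W_0}\cap\overline{W_1}$. As $\mathcal U$ meets $W_0$, one of the components $\pm\mathcal C$ equals $W_0$. By symmetry both do. Hence $\mathcal U$ does not meet $W_1$, a contradiction.
\end{proof}

The next criterion recognizes antipodal points from just two curves. It applies to degenerate and to non-isolated critical points.

\begin{lem}\label{lem:criterion}
Let $u$ be a critical point of $F$ at level $c$, and let $\xi\in X\setminus\ker\dd^2F(u)$. Assume that there are a component $\mathcal C$ of $\{F<c\}$ and, for small $s>0$, points
$$w^+_s\in\mathcal C,\qquad w^-_s\in-\mathcal C,\qquad w_s^\pm=u\pm s\xi+o(s).$$
Then $u$ is antipodal.
\end{lem}

\begin{proof}
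Clearly $u\in\overline{\mathcal C}$. Write $Q:=\dd^2F(u)$. Taylor's formula and $F(w_s^+)<c$ give $Q[\xi,\xi]\leq0$. Choose $\zeta$ with $Q[\xi,\zeta]<0$. For small $\varepsilon>0$, the vector $v:=\xi+\varepsilon\zeta$ satisfies
$$Q[v,v]<0,\qquad Q[\xi,v]<0.$$
By continuity, $\dd^2F(y)[v,v]<0$ for all $y$ in some ball $B_{2\rho}(u)$. Set $\delta:=\rho/\|v\|$. Strict concavity gives $F(u\pm\delta v)<c$. We can therefore find a ball $\mathcal U\subset B_\rho(u)$ centered at $u$ such that $F<c$ on $\mathcal U\pm\delta v$. Let $\mathcal C^\pm$ be the components of $\{F<c\}$ containing $\mathcal U\pm\delta v$.

For $y\in\mathcal U\cap\{F<c\}$, the function $t\mapsto F(y+tv)$ is concave on $[-\delta,\delta]$. If $\dd F(y)[v]\leq0$, it is non-increasing on $[0,\delta]$, and so $y\in\mathcal C^+$. Likewise, $\dd F(y)[v]\geq0$ implies $y\in\mathcal C^-$. Thus
$$\mathcal U\cap\{F<c\}\subset\mathcal C^+\cup\mathcal C^-.$$
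Finally,
$$\dd F(w_s^\pm)[v]=\pm s\,Q[\xi,v]+o(s),$$
so $w_s^\pm\in\mathcal C^\pm$ for small $s$. It follows that $\mathcal C^\pm=\pm\mathcal C$.
\end{proof}

\section{Iteration and minimality}\label{sec:iteration}

We set $\tau:=\pi/2$, $I:=[0,\tau]$ and $\lambda:=T/2\pi$. After rescaling time, a quarter of a symmetric brake orbit solves
\begin{equation}\label{eq:bvp}
\dot q=\lambda H_p(p,q),\qquad\dot p=-\lambda H_q(p,q),\qquad q(0)=0,\quad p(\tau)=0.
\end{equation}
Its action is
$$\mathcal A_\lambda(p,q):=\int_I\big(p\cdot\dot q-\lambda H(p,q)\big)\,\dd t.$$

Throughout this section $H$ is \emph{admissible}. By this we mean that it satisfies (S), (C) and (Q), and that for some $\alpha,\beta>0$ the function
$$H(p,q)-\tfrac12\big(\alpha|p|^2+\beta|q|^2\big)$$
is bounded together with its first and second derivatives. We call $\lambda$ \emph{non-resonant} if $\lambda\sqrt{\alpha\beta}$ is not an odd integer.

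Let $z=(p,q)$ be a non-zero solution of \eqref{eq:bvp}, continued to all of $\R$. The origin is an equilibrium by (S), so $p(0)\neq0$. Let $\sigma\in(0,\tau]$ be the first positive zero of $p$. By (S) and uniqueness for the initial value problem,
\begin{equation}\label{eq:sym}
z(-t)=(p(t),-q(t)),\qquad z(\sigma+t)=(-p(\sigma-t),q(\sigma-t)),
\end{equation}
and consequently
\begin{equation}\label{eq:anti}
z(t+2\sigma)=-z(t).
\end{equation}
The zeros of $p$ are therefore exactly the odd multiples of $\sigma$. In particular, $\tau=k\sigma$ for some odd $k$. Every period of $z$ preserves this set of zeros, so it is a multiple of $2\sigma$. By \eqref{eq:anti}, the minimal period is $4\sigma=2\pi/k$.

We call $z$ \emph{simple} if $k=1$ and \emph{iterated} if $k\geq3$. If $z$ is simple, then $t\mapsto z(t/\lambda)$ is a symmetric brake orbit of \eqref{eq:ham} with minimal period $T$.

\begin{thm}\label{thm:adm}
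Let $H$ be admissible, and let $(AB)^{-1/2}<\lambda_1<\lambda_2<(ab)^{-1/2}$. There is a function $c:[\lambda_1,\lambda_2]\to\R$ with the following properties.
\begin{itemize}
\item[(a)] $0<c(\lambda)\leq\lambda\tau C_0$, and $\lambda\mapsto c(\lambda)-\lambda\tau C_0$ is non-increasing.
\item[(b)] For every non-resonant $\lambda\in(\lambda_1,\lambda_2)$, problem \eqref{eq:bvp} has a simple solution $z$ with $\mathcal A_\lambda(z)=c(\lambda)$.
\item[(c)] If in addition $c$ is differentiable at $\lambda$, then $z$ can be chosen so that its energy $E=H(z(t))$ satisfies $\tau E\leq-c'(\lambda)$.
\end{itemize}
\end{thm}

We first construct the functional to which Section \ref{sec:abstract} will be applied. The construction combines Moreau's regularization \cite{Mor} with a saddle point reduction in the spirit of \cite{AZ}. Let
\begin{gather*}
X:=L^2(I,\R^n),\qquad Y:=\{q\in W^{1,2}(I,\R^n):q(0)=0\},\\
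Z:=\{(p,q)\in W^{1,2}(I,\R^{2n}):q(0)=0,\ p(\tau)=0\},
\end{gather*}
and let $\|\cdot\|$ denote the $L^2$-norm. We fix
$$\kappa:=1+(\lambda_2+1)\big(\alpha+\beta+\sup|D^2H|\big)$$
and define, for $0<\lambda<\lambda_2+1$ and $u\in X$,
$$\Phi_\lambda(p,q;u):=\mathcal A_\lambda(p,q)+\frac\kappa2\|q-u\|^2.$$
This function is concave in $p\in X$ and convex in $q\in Y$. Its Euler--Lagrange equations with respect to $(p,q)$ are
\begin{equation}\label{eq:prox}
\dot q=\lambda H_p(p,q),\qquad\dot p=-\lambda H_q(p,q)+\kappa(q-u),\qquad(p,q)\in Z.
\end{equation}

\begin{lem}\label{lem:red}
Problem \eqref{eq:prox} has a unique solution $z_u=(p_u,q_u)\in Z$, which depends in a $C^1$ way on $(\lambda,u)$. The functional
$$F_\lambda:X\to\R,\qquad F_\lambda(u):=\Phi_\lambda(p_u,q_u;u),$$
has the following properties.
\begin{itemize}
\item[(1)] It is even and of class $C^2$ in $u$, and of class $C^1$ in $(\lambda,u)$, with
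$$\nabla F_\lambda(u)=\kappa(u-q_u),\qquad\partial_\lambda F_\lambda(u)=-\int_IH(z_u)\,\dd t.$$
\item[(2)] The map $u\mapsto z_u$ is a bijection from the critical points of $F_\lambda$ to the solutions of \eqref{eq:bvp}. At a critical point, $u=q_u$ and $F_\lambda(u)=\mathcal A_\lambda(z_u)$.
\item[(3)] For all $u,y\in X$ and $w\in Y$,
\begin{align}
F_\lambda(u)&\geq\Phi_\lambda(y,q_u;u),\label{eq:lower}\\
F_\lambda(w)+\tfrac12\|w-q_w\|^2&\leq\sup_{p\in X}\mathcal A_\lambda(p,w).\label{eq:upper}
\end{align}
\item[(4)] If $\lambda$ is non-resonant, then $F_\lambda$ satisfies the Palais--Smale condition.
\end{itemize}
\end{lem}

\begin{proof}
Let $S(t)$ be a continuous family of symmetric $2n\times2n$ matrices with $S_{pp}\geq0$ and $|S|\leq\kappa-1$. We claim that
$$L_S:Z\to X\times X,\qquad L_S(p,q):=\big(\dot q-S_{pp}p-S_{pq}q,\ \dot p+S_{qp}p+S_{qq}q-\kappa q\big),$$
is an isomorphism. If $L_S(p,q)=0$, then
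$$0=\int_I\frac{\dd}{\dd t}(p\cdot q)\,\dd t=\int_I\big(S_{pp}p\cdot p+\kappa|q|^2-S_{qq}q\cdot q\big)\,\dd t\geq\|q\|^2.$$
So $q=0$. Then $\dot p=-S_{qp}p$ and $p(\tau)=0$ give $p=0$. The claim follows from the Fredholm alternative for linear boundary value problems.

With $S=\lambda\operatorname{diag}(\alpha\,\mathrm{id},\beta\,\mathrm{id})$, problem \eqref{eq:prox} takes the form
$$L_Sz=G(z)-(0,\kappa u),$$
where $G:\R^{2n}\to\R^{2n}$ is bounded and continuous. Since $Z$ embeds compactly into $C^0(I,\R^{2n})$, Schauder's theorem gives a solution. The difference of two solutions lies in $\ker L_S$, where $S$ is now the average of $\lambda D^2H$ along the segment joining them. This proves uniqueness. The $C^1$-dependence follows from the implicit function theorem, using the claim with $S=\lambda D^2H(z_u)$.

By (S) and uniqueness, $z_{-u}=-z_u$, so $F_\lambda$ is even. The derivative of $\Phi_\lambda$ with respect to $(p,q)$ vanishes at $z_u$. The chain rule thus gives the formulas in (1), and the first of them shows that $\nabla F_\lambda$ is of class $C^1$. Property (2) follows from that formula and uniqueness.

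The concave function $\Phi_\lambda(\cdot,q_u;u)$ is critical at $p_u$, which proves \eqref{eq:lower}. The function $\Phi_\lambda(p_w,\cdot\,;w)$ on $Y$ is critical at $q_w$, and its second derivative in any direction $v$ is at least $\|v\|^2$. Hence
$$F_\lambda(w)+\tfrac12\|w-q_w\|^2\leq\Phi_\lambda(p_w,w;w)=\mathcal A_\lambda(p_w,w),$$
which proves \eqref{eq:upper}.

Finally, suppose that $\nabla F_\lambda(u_j)\to0$, and write $z_{u_j}=(p_j,q_j)$. Then $u_j-q_j\to0$, and \eqref{eq:prox} shows that
$$(\dot q_j-\lambda\alpha p_j,\ \dot p_j+\lambda\beta q_j)$$
is bounded in $X\times X$. The operator $(p,q)\mapsto(\dot q-\lambda\alpha p,\dot p+\lambda\beta q)$ is an isomorphism from $Z$ to $X\times X$ exactly when $\cos(\lambda\sqrt{\alpha\beta}\,\tau)\neq0$, that is, when $\lambda$ is non-resonant. In that case $(q_j)$ is bounded in $W^{1,2}$. A subsequence of $(q_j)$, and hence of $(u_j)$, converges in $X$.
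\end{proof}

The main step is the following lemma, which we prove at the end of the section.

\begin{lem}\label{lem:key}
If $z=(p,q)$ is an iterated solution of \eqref{eq:bvp}, then $q$ is an antipodal critical point of $F_\lambda$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:adm}]
Let $\lambda\in[\lambda_1,\lambda_2]$. We have $z_0=0$ and $F_\lambda(0)=0$. As $u\to0$, both $q_u$ and
$$y:=\frac{\dot q_u}{\lambda a}=\frac{H_p(z_u)}a$$
tend to zero uniformly. We insert this $y$ into \eqref{eq:lower} and use (Q), together with the inequality $\|\dot q\|\geq\|q\|$ on $Y$. For small $u$ this gives
$$F_\lambda(u)\geq\frac12\Big(\frac1{\lambda a}-\lambda b\Big)\|q_u\|^2+\frac\kappa2\|q_u-u\|^2\geq\delta\|u\|^2,$$
where $\delta>0$ because $\lambda^2ab<1$.

Next, let $w_r(t):=(r\sin t,0,\dots,0)$. By \eqref{eq:upper} and (Q),
\begin{align*}
F_\lambda(w_r)&\leq\int_I\Big(\frac{|\dot w_r|^2}{2\lambda A}-\frac{\lambda B}2|w_r|^2+\lambda C_0\Big)\dd t\\
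&=\frac{\pi r^2}8\Big(\frac1{\lambda A}-\lambda B\Big)+\lambda\tau C_0.
\end{align*}
Since $\lambda_1^2AB>1$, we can fix $r$ so that $e:=w_r$ satisfies $F_\lambda(e)<0$ for all $\lambda\in[\lambda_1,\lambda_2]$. Let $c(\lambda)$ be the mountain pass level of $F_\lambda$ between $0$ and $e$. The two estimates above yield $0<c(\lambda)\leq\lambda\tau C_0$. Moreover, $H\geq-C_0$ gives
\begin{equation}\label{eq:mono}
\partial_\lambda F_\lambda\leq\tau C_0,
\end{equation}
and (a) follows.

If $\lambda$ is non-resonant, Proposition \ref{prop:mp} provides a critical point $u$ at level $c(\lambda)$ which is not antipodal. The solution $z_u$ is non-zero because $c(\lambda)>0$, and it is not iterated by Lemma \ref{lem:key}. This proves (b).

For (c), choose $\nu_j\uparrow\lambda$ with $\nu_j<\lambda$, and paths $\gamma_j$ from $0$ to $e$ such that
$$\max F_{\nu_j}\circ\gamma_j\leq c(\nu_j)+(\lambda-\nu_j)^2.$$
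By \eqref{eq:mono}, $\max F_\lambda\circ\gamma_j\to c(\lambda)$. Apply Proposition \ref{prop:mp} to these paths. The resulting points $y_j\to u$ satisfy
$$\frac{F_\lambda(y_j)-F_{\nu_j}(y_j)}{\lambda-\nu_j}\geq\frac{c(\lambda)-c(\nu_j)}{\lambda-\nu_j}-(\lambda-\nu_j).$$
By Lemma \ref{lem:red}(1), the left-hand side tends to $-\tau E$, where $E$ is the energy of the simple solution $z_u$. The right-hand side tends to $c'(\lambda)$.
\end{proof}

The vector $\xi$ used in the next proof is the velocity of the orbit, cut off at a braking time. Variations of this type also underlie the iteration inequality in \cite{Long}. Here we follow the corresponding deformations far away from the critical point.

\begin{proof}[Proof of Lemma \ref{lem:key}]
Write $F:=F_\lambda$, $c:=F(q)$ and $E:=H(z(t))$. Recall that $\tau\geq3\sigma$. We begin with two observations.

First, $q$ is not constant on any closed interval of length $2\sigma$. Otherwise \eqref{eq:anti} would give $q\equiv0$. Then $\dot p=-\lambda H_q(p,0)=0$ by (S), and $p(\tau)=0$ would give $z\equiv0$.

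Second, $H(\cdot,q)$ is even and convex, so it attains its minimum at $0$, and
$$\ell:=p\cdot\dot q=\lambda\,p\cdot H_p(p,q)\geq\lambda\big(H(p,q)-H(0,q)\big)\geq0.$$
If $\ell(t)=0$, then $p(t)$ also minimizes $H(\cdot,q(t))$, and therefore $\dot q(t)=0$.

Now let $\varphi:I\to I$ be non-decreasing and piecewise affine, with slopes $0$ or $1$, finitely many jumps, and $\varphi(0)=0$. Suppose that $w:=q\circ\varphi$ is continuous and that $p\circ\varphi=0$ on each interval where $\varphi$ is constant. Then $w\in Y$. Since $H_p(0,\cdot)=0$, the function $y:=p\circ\varphi$ satisfies
$$\dot w=\lambda H_p(y,w),\qquad H(y,w)=E$$
almost everywhere. By concavity, $y$ maximizes $\mathcal A_\lambda(\cdot,w)$, and the maximum equals $\int_{\varphi(I)}\ell\,\dd t-\lambda\tau E$. Since $c=\int_I\ell\,\dd t-\lambda\tau E$, inequality \eqref{eq:upper} becomes
\begin{equation}\label{eq:splice}
F(w)\leq c-\int_{I\setminus\varphi(I)}\ell\,\dd t-\tfrac12\|w-q_w\|^2.
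\end{equation}

We apply this to two families of reparametrizations:
\begin{align*}
\varphi_s(t)&:=\begin{cases}t,&t\leq\sigma,\\ \max\{t-s,\sigma\},&t>\sigma,\end{cases}&&0\leq s\leq\tau-\sigma,\\
\psi_s(t)&:=\begin{cases}t,&t\leq\sigma-s/2,\\ \min\{t+s,\tau\},&t>\sigma-s/2,\end{cases}&&0\leq s\leq2\sigma.
\end{align*}
Set $w_s^-:=q\circ\varphi_s$ and $w_s^+:=q\circ\psi_s$. The curve $w_s^-$ waits at the first braking point and omits the end of the orbit. The curve $w_s^+$ omits the time interval $(\sigma-s/2,\sigma+s/2)$ and waits at the end. It is continuous in $t$ by \eqref{eq:sym}. Both families are continuous paths in $X$ starting at $q$, and \eqref{eq:splice} applies to them because $p(\sigma)=p(\tau)=0$.

\medskip
\textbf{Claim 1.} $F(w_s^\pm)<c$ for every $s>0$ in the respective parameter interval.

Let $w$ be one of these curves, and suppose that $F(w)\geq c$. Then both subtracted terms in \eqref{eq:splice} vanish. In particular $w=q_w$, so $z_w$ solves \eqref{eq:bvp}.

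We also have $w(\tau)=q(\tau)$. For $w=w_s^+$ this holds by definition. For $w=w_s^-$, the function $\ell$ vanishes on $[\tau-s,\tau]$, so $w(\tau)=q(\tau-s)=q(\tau)$. Thus $z_w(\tau)=z(\tau)$, and uniqueness for the initial value problem gives $w=q$.

This means that $q=q\circ\varphi_s$ or $q=q\circ\psi_s$, respectively. A sufficiently high iterate of $\varphi_s$ maps $[\sigma,\tau]$ to the point $\sigma$, and a sufficiently high iterate of $\psi_s$ maps it to the point $\tau$. In both cases $q$ is constant on $[\sigma,\tau]$, contrary to the first observation.

\medskip
By Claim 1, all the curves $w_s^+$ with $s>0$ lie in one component $\mathcal C$ of $\{F<c\}$.

\medskip
\textbf{Claim 2.} $w_s^-\in-\mathcal C$ for every $s\in(0,\tau-\sigma]$.

Consider the continuous path
$$v_s:=q\circ\min\{\varphi_s,\tau-2\sigma\},\qquad0\leq s\leq\tau-\sigma.$$
The number $\tau-2\sigma\geq\sigma$ is an odd multiple of $\sigma$, hence a zero of $p$. So \eqref{eq:splice} applies, and the two observations give
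$$F(v_s)\leq c-\int_{\tau-2\sigma}^\tau\ell\,\dd t<c.$$
By \eqref{eq:anti}, the endpoints of this path are
\begin{align*}
v_0(t)&=q(\min\{t,\tau-2\sigma\})=-w^+_{2\sigma}(t),\\
v_{\tau-\sigma}(t)&=q(\min\{t,\sigma\})=w^-_{\tau-\sigma}(t).
\end{align*}
Hence $w^-_{\tau-\sigma}\in-\mathcal C$, and the assertion follows from Claim 1.

\medskip
\textbf{Claim 3.} Let $\xi:=\dot q\,\mathbf 1_{[\sigma,\tau]}$. Then $w_s^\pm=q\pm s\xi+o(s)$ in $X$, and $\xi\notin\ker\dd^2F(q)$.

The quotients $(w_s^\pm-q)/s$ are bounded by $\max|\dot q|$ and converge almost everywhere to $\pm\xi$. Dominated convergence gives the expansion.

Suppose that $\xi\in\ker\dd^2F(q)$. Let $(\delta p,\delta q)\in Z$ be the derivative of $u\mapsto z_u$ at $u=q$ in the direction $\xi$. By Lemma \ref{lem:red}(1), $\delta q=\xi$. When we differentiate \eqref{eq:prox}, the term $\kappa(\delta q-\xi)$ therefore vanishes, and $(\delta p,\delta q)$ solves the homogeneous linearization of \eqref{eq:bvp} along $z$. Its final values are
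$$\delta p(\tau)=0,\qquad\delta q(\tau)=\dot q(\tau)=\lambda H_p(0,q(\tau))=0.$$
It follows that $(\delta p,\delta q)\equiv0$. Then $\xi=0$ and $q$ is constant on $[\sigma,\tau]$, which is again a contradiction.

\medskip
The three claims verify the hypotheses of Lemma \ref{lem:criterion}, so $q$ is antipodal.
\end{proof}

\section{The growth conditions}\label{sec:growth}

It remains to pass from admissible Hamiltonians to those of the introduction. We modify $H$ outside a large ball and show that the simple solution given by Theorem \ref{thm:adm} stays inside it. No limit of solutions is taken, so the minimal period is preserved. For a function $f$ on a Euclidean space, we write
$$N_f(x):=\tfrac12\,x\cdot\nabla f(x)-f(x).$$
The hypotheses in Theorem \ref{thm:main2}(ii) and (iii) say that $N_H$, respectively $N_V$, tends to $+\infty$. They are non-quadraticity conditions in the sense of \cite{CM}.

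\begin{lem}\label{lem:trunc}
Let $H$ satisfy {\rm(S)}, {\rm(C)} and {\rm(Q)}. For every integer $m\geq1$ there is an admissible Hamiltonian $H_m$ which satisfies {\rm(Q)} with the same constants, agrees with $H$ on $\{|z|\leq m\}$, and satisfies
\begin{equation}\label{eq:N}
N_{H_m}\geq\min\{N_H,2m^2\}-\tfrac12.
\end{equation}
It can be chosen so that any prescribed $\lambda>0$ is non-resonant.

If $H=\frac12|p|^2+V(q)$, we can alternatively take $H_m=\frac12|p|^2+V_m(q)$ with $V_m=V$ on $\{|q|\leq m\}$. In this case \eqref{eq:N} is replaced by
\begin{equation}\label{eq:NV}
N_{V_m}\geq\min\{N_V,2m^2\}-\tfrac12.
\end{equation}
\end{lem}

\begin{proof}
Let $\chi:\R\to\R$ be smooth, even and convex, with $\chi(x)=|x|$ for $|x|\geq1$, and set
$$M(s,t):=\tfrac12\big(s+t+\chi(s-t)\big).$$
The function $M$ is convex, and $M(s,t)\geq\max\{s,t\}$ with equality if $|s-t|\geq1$. Its partial derivatives satisfy
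\begin{equation}\label{eq:M}
M_s,M_t\geq0,\qquad M_s+M_t=1,\qquad M-sM_s-tM_t\leq\tfrac12.
\end{equation}
Put $P(z):=K(|z|^2-2m^2)$. For all sufficiently large $K\geq\max\{1,A,B\}$, we have $P<H-1$ on $\{|z|\leq m\}$ and $P>H+1$ on $\{|z|=2m\}$. Define
$$H_m:=\begin{cases}M(H,P),&|z|\leq2m,\\ P,&|z|>2m.\end{cases}$$
This function is of class $C^2$, satisfies (S), and equals $H$ for $|z|\leq m$. It satisfies (C) because $M$ is convex and non-decreasing in each variable. The lower bound in (Q) holds because $H_m\geq H$ for $|z|\leq2m$, while $P\geq K|z|^2/2$ for $|z|\geq2m$. Thus $H_m$ is admissible with $\alpha=\beta=2K$. Non-resonance of a given $\lambda$ excludes only countably many $K$.

Since $N_P=2Km^2$, \eqref{eq:M} gives
$$N_{M(H,P)}\geq M_sN_H+M_tN_P-\tfrac12\geq\min\{N_H,2m^2\}-\tfrac12.$$
This proves \eqref{eq:N}.

In the case $H=\frac12|p|^2+V(q)$, condition (Q) gives $A\leq1$ and $V\geq\frac12B|q|^2-C_0$. We then apply the same construction to $V$ on $\R^n$, and obtain an admissible Hamiltonian with $\alpha=1$ and $\beta=2K$.
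\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Fix $(AB)^{-1/2}<\lambda_1<\lambda_2<(ab)^{-1/2}$. Countably many intervals of the form $(2\pi\lambda_1,2\pi\lambda_2)$ cover $\mathcal T$, so it suffices to treat $T=2\pi\lambda$ with $\lambda\in(\lambda_1,\lambda_2)$. Let $c_m$ be the function given by Theorem \ref{thm:adm} for $H_m$.

Suppose that $z_m=(p_m,q_m)$ is a simple solution of \eqref{eq:bvp} for $H_m$, with energy $E_m$. By (Q),
$$\tfrac12\min\{A,B\}\,|z_m(t)|^2\leq E_m+C_0,\qquad\forall\,t\in\R.$$
If $E_m$ is bounded above along a subsequence, then $\max|z_m|<m$ for some $m$. For this $m$, $z_m$ is a simple solution for $H$ itself. In each of the three cases we therefore only need to bound the energy.

\medskip
(i) We use Struwe's monotonicity argument \cite{Str}. By Theorem \ref{thm:adm}(a), the function $\lambda\mapsto\lambda\tau C_0-c_m(\lambda)$ is non-decreasing and takes values in $[0,\lambda_2\tau C_0]$. Its derivative $g_m=\tau C_0-c_m'$ exists almost everywhere, is non-negative, and satisfies
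$$\int_{\lambda_1}^{\lambda_2}g_m\,\dd\lambda\leq\lambda_2\tau C_0.$$
By Fatou's lemma, $\liminf_mg_m(\lambda)<\infty$ for almost every $\lambda$. After discarding a further countable set, we may assume that $\lambda$ is non-resonant for every $H_m$. Theorem \ref{thm:adm}(c) then gives simple solutions with
$$\tau E_m\leq-c_m'(\lambda)\leq g_m(\lambda).$$
These energies are bounded above along a subsequence.

\medskip
(ii) Fix $\lambda$, and choose the $H_m$ so that $\lambda$ is non-resonant for all of them. Let $z_m$ be given by Theorem \ref{thm:adm}(b). The boundary conditions imply
$$\int_Ip_m\cdot\dot q_m\,\dd t=\frac12\int_I\big(p_m\cdot\dot q_m-\dot p_m\cdot q_m\big)\,\dd t=\frac\lambda2\int_Iz_m\cdot\nabla H_m(z_m)\,\dd t.$$
Consequently,
\begin{equation}\label{eq:virial}
\int_IN_{H_m}(z_m)\,\dd t=\frac{c_m(\lambda)}\lambda\leq\tau C_0.
\end{equation}
Choose $R$ such that $N_H(z)>C_0+\frac12$ for $|z|>R$. Let $m\geq R$ satisfy $2m^2>C_0+\frac12$. By \eqref{eq:N} and \eqref{eq:virial}, we have $|z_m(t)|\leq R$ for some $t$. Conservation of energy gives $E_m\leq\max_{|z|\leq R}H(z)$.

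\medskip
(iii) We choose $z_m$ as in (ii), now with $H_m=\frac12|p|^2+V_m(q)$. Then $N_{H_m}(p,q)=N_{V_m}(q)$, and \eqref{eq:virial} still holds. By \eqref{eq:NV}, there is $C_1\geq0$ such that $N_{V_m}\geq-C_1$ for all $m$. There is also $R>0$ such that, for all large $m$,
$$N_{V_m}(q)>8(C_0+C_1),\qquad\forall\,|q|>R.$$
We claim that, for all large $m$,
$$E_m\leq4\max\Big\{C_0,\ \max_{|q|\leq R}V(q)\Big\}.$$
Suppose that this fails for some large $m\geq R$. The action satisfies
$$\frac{c_m(\lambda)}\lambda=\tau E_m-2\int_IV_m(q_m)\,\dd t,$$
and hence
$$\int_IV_m(q_m)\,\dd t\geq\frac\tau2(E_m-C_0)\geq\frac38\,\tau E_m.$$
Since $V_m(q_m)\leq E_m$ and $E_m>0$, the set of $t\in I$ where $V_m(q_m(t))\geq E_m/4$ has measure at least $\tau/8$. On this set $|q_m|>R$. Therefore
$$\int_IN_{V_m}(q_m)\,\dd t>\tau(C_0+C_1)-\tau C_1=\tau C_0,$$
which contradicts \eqref{eq:virial}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
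Integrating the inequality in (R) along rays gives $H(z)\geq\varepsilon|z|^\mu$ for $|z|\geq r$ and some $\varepsilon>0$. Since also $H(z)=o(|z|^2)$ at the origin, condition (Q) holds, with a suitable $C_0$, for any choice of
$$0<a=b<2\pi/T<A=B.$$
Moreover, for $|z|\geq r$,
$$z\cdot\nabla H(z)-2H(z)\geq(\mu-2)\,\varepsilon|z|^\mu.$$
The result follows from Theorem \ref{thm:main2}(ii).
\end{proof}

\end{document}
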